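# Gauge-invariant vacuum expectation values at two loops: general Higgs sectors and the renormalization of tan β

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gauge-Invariant Vacuum expectation value Scheme (GIVS) of Dittmaier and Rzehak has been worked out at one loop for the Standard Model, its singlet extension, and the Two-Higgs-Doublet Model. We define it to all orders for a general renormalizable gauge theory and derive its two-loop tadpole renormalization in closed form. For the Two-Higgs-Doublet Model we calculate, in every $R_\xi$ gauge, the two-loop difference between the mixing angle $\beta$ of the GIVS and that of the usual parameter-renormalized tadpole scheme. The two angles were conjectured to coincide beyond one loop. They do not, in any $R_\xi$ gauge. Their difference has poles with logarithmic residues and grows with the square of the heavy Higgs mass. A gauge-independent subtraction removes both effects, and we give the finite shift that converts $R_\xi$-gauge values of $\tan\beta$ to the subtracted scheme.

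## 1 Introduction

The meaning of an $\overline{\rm MS}$ mass or Higgs mixing angle depends on how the vacuum expectation values (vevs) are defined, and hence on the treatment of tadpoles. The Fleischer–Jegerlehner scheme (FJTS) [1] uses the minimum of the bare potential. It is gauge independent, but can produce large corrections. The Parameter Renormalized Tadpole Scheme (PRTS) [2] uses the loop-corrected minimum. It is usually stable, but depends on the gauge [3,4].

Dittmaier and Rzehak [5,6] combined the advantages of the two schemes in the GIVS, where the PRTS condition is imposed on the gauge-invariant Higgs fields of a non-linear representation. They constructed it at one loop for the Standard Model (SM), its singlet extension (SESM), and the Two-Higgs-Doublet Model (THDM). In the THDM they found that the $\overline{\rm MS}$ angle $\beta$ of the GIVS equals that of the PRTS in all $R_\xi$ gauges. They conjectured that this persists at higher orders, which would make many predictions in the Minimal Supersymmetric SM (MSSM) gauge independent by reinterpretation.

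Later applications of the GIVS [7] and a related gradient-flow construction [8] remain at one loop, while the recent two-loop renormalization of the SM in Ref. [9] uses the PRTS. For $\tan\beta$, the two-loop ultraviolet (UV) poles of the PRTS are known from Yamada [10] and from Sperling, Stöckinger, and Voigt [11]. They depend on $\xi$, which already suggests that the conjecture cannot hold in all gauges at once. This leaves open whether it holds in one of them. The natural candidate is the Landau gauge, whose one-loop tadpoles equal those of the GIVS [5] and underlie the scheme of Dūdėnas and Löschner [12]. The size of a possible violation is also left open.

In this paper we calculate the two-loop GIVS vevs for arbitrary gauge group and matter content, Eq. (3.7), and the two-loop difference of the angles $\beta$ for arbitrary masses and gauge parameters, Eq. (3.16). The second result disproves the conjecture and shows that the GIVS loses its perturbative stability for heavy Higgs bosons. It also supplies the term needed to make two-loop $R_\xi$-gauge predictions independent of the gauge.

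Section 2 sets up the non-linear representations, Section 3 contains the renormalization and its consequences, and Section 4 concludes. The appendices collect the integrals and their large-mass expansion.

## 2 Linear and non-linear Higgs representations

All fields and parameters in this section are bare. We work in Euclidean space in $D=4-2\epsilon$ dimensions.

### 2.1 General gauge theory

#### 2.1.1 Field decomposition

The real scalars $\phi=v+\chi$ have a potential $V(\phi)$ and the covariant derivative $\partial_\mu\phi+A^A_\mu\theta^A\phi$. The real antisymmetric generators $\theta^A$ include the gauge couplings. We assume that all physical scalars are massive and that loop corrections preserve the unbroken group $\mathcal H$.

In the mass basis, $(\theta^Av)\cdot(\theta^Bv)=M_A^2\delta^{AB}$. For the broken generators, labelled $a,b,c$, we set

$$t^a=\theta^a/M_a,\qquad e_a=t^av .\tag{2.1}$$

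The $e_a$ are orthonormal Goldstone directions. Their orthogonal complement has the projector $\mathcal P$ and a basis of mass eigenvectors labelled $r,s,s'$. Indices $i,j,k,l$ run over all scalars, and $m_i^2$ denotes the eigenvalues of the Hessian of $V$, so that $m_a^2=0$. The linear fields are $G_a=e_a\cdot\chi$ and $\eta=\mathcal P\chi$.

Following the standard construction [13], the non-linear representation is

$$\phi=e^{\zeta}(v+h),\qquad \zeta=\zeta_at^a,\qquad \mathcal Ph=h .\tag{2.2}$$

A gauge transformation changes $\zeta$ and rotates $h$ by an element of $\mathcal H$. The $\mathcal H$-singlet components of $h$ are therefore gauge invariant. In the models of Refs. [5,6] they are the fields used there.

To express $h$ through $\chi$, put $G=G_at^a$ and

$$u=G\eta+\tfrac12G^2v,\qquad \hat u=(e_a\cdot u)\,t^a .$$

Requiring the Goldstone components of $e^{-\zeta}(v+\chi)$ to vanish gives $\zeta=G-\hat u+O(\chi^3)$. The remaining components are

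$$h=\eta-\mathcal Pu+\mathcal P\Big\{\hat u\eta+\tfrac12[\hat u,G]v+\tfrac12G^2\eta+\tfrac13G^3v\Big\}+O(\chi^4).$$

The commutator is a generator, so $\mathcal P[\hat u,G]v=0$. In components,

$$\begin{aligned}
h_r={}&\eta_r-t^a_{rs}G_a\eta_s-\tfrac12t^a_{rb}G_aG_b+t^c_{rs'}t^a_{cs}\,G_a\eta_s\eta_{s'}\\
&+\tfrac12\big[t^c_{rs}t^a_{cb}+(t^at^b)_{rs}\big]G_aG_b\eta_s+O(G^3)+O(\chi^4).
\end{aligned}\tag{2.3}$$

Every non-linear term contains a Goldstone field, because $h=\eta$ for $G=0$.

#### 2.1.2 Couplings

Let $\lambda_{ijk}$ be the third derivatives of $V$. Differentiating the invariance condition $V_k(\theta^a\phi)_k=0$ twice gives, at lowest order,

$$\lambda_{aij}=(m_j^2-m_i^2)\,t^a_{ij}.\tag{2.4}$$

The vector–vector–scalar interaction is $\frac12g_{ABi}A^A_\mu A^B_\mu\chi_i$, with $g_{ABi}=-(\{\theta^A,\theta^B\}v)_i$. Weyl fermions have the mass and Yukawa terms $\frac12(m_I\delta_{IJ}+\mathsf y^i_{IJ}\chi_i)\psi_I\psi_J+\text{h.c.}$, with real $m_I$.

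### 2.2 Two-Higgs-Doublet Model

We take the CP-conserving THDM of Ref. [6] with diagonal Yukawa couplings. The Higgs-basis doublets

$$H_1=c_\beta\Phi_1+s_\beta\Phi_2,\qquad H_2=-s_\beta\Phi_1+c_\beta\Phi_2$$

have real components $(v+\eta,G_j)$ and $(\sigma,\rho_j)$, where now $j=1,2,3$. The gauge-invariant field that fixes $\beta$ is the combination $-s_\beta h_1+c_\beta h_2$ of the non-linear fields of Ref. [6]:

$$\begin{aligned}
h_\sigma&=\frac{(v+\eta)\sigma+\vec G\cdot\vec\rho}{\sqrt{(v+\eta)^2+\vec G^2}}\\
&=\sigma+\frac{\vec G\cdot\vec\rho}{v}-\frac{\eta\,\vec G\cdot\vec\rho+\frac12\sigma\vec G^2}{v^2}
+\frac{\eta\sigma\vec G^2+(\eta^2-\frac12\vec G^2)\,\vec G\cdot\vec\rho}{v^3}+\dots
\end{aligned}\tag{2.5}$$

The CP-even mass eigenstates $n=\mathrm h,\mathrm H$ have squared masses $y_n$. Their components along $\eta$ and $\sigma$ are

$$c_n=(s_{\beta-\alpha},\,c_{\beta-\alpha}),\qquad d_n=(c_{\beta-\alpha},\,-s_{\beta-\alpha}).$$

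We abbreviate

$$[\![f(y)]\!]=\sum_nc_nd_nf(y_n)=s_{\beta-\alpha}c_{\beta-\alpha}\big[f(M_{\rm h}^2)-f(M_{\rm H}^2)\big],\tag{2.6}$$

which annihilates terms independent of $y$. The potential contains a term $Z_6(H_1^\dagger H_1)(H_1^\dagger H_2+\text{h.c.})$, and $[\![y]\!]=Z_6v^2$.

The squared masses of the vectors, of $\rho_j$, and of $G_j$ in an $R_\xi$ gauge are

$$z_j=(M_W^2,M_W^2,M_Z^2),\qquad w_j=(M_{H^\pm}^2,M_{H^\pm}^2,M_A^2),\qquad x_j=\xi_jz_j .$$

Equation (2.4) becomes

$$\lambda_{G_jG_jn}=\frac{c_ny_n}{v},\qquad \lambda_{G_j\rho_jn}=\frac{d_n(y_n-w_j)}{v}.\tag{2.7}$$

A fermion $f$ with colour factor $N_f$ couples to $H_2$ with $\kappa_f$ times its coupling to $H_1$. Here $\kappa_f=\cot\beta$ if its mass comes from $\Phi_2$, and $\kappa_f=-\tan\beta$ otherwise. We define

$$Y=\frac{2}{v^2}\sum_fN_f\kappa_fm_f^2 .\tag{2.8}$$

## 3 Gauge-invariant vacuum expectation value renormalization

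### 3.1 General gauge theory

#### 3.1.1 Tadpole schemes

We regard each bare vev as a function of the original bare Lagrangian parameters.

*PRTS.* The vev $v^\xi$ is fixed by $\langle\chi\rangle=0$ in the chosen gauge. Its Landau-gauge value is denoted $v^{\rm L}$.

*GIVS.* The vev $v^{\rm G}$ is fixed by $\langle h\rangle=0$. Components that are not $\mathcal H$ singlets vanish by symmetry. A small singlet shift $v\to v+\delta$ changes $h$ by $-\delta$ at lowest order, so the condition has a unique solution order by order.

A change of gauge fixing is BRST exact and the singlet components of $h$ are BRST invariant. Hence $v^{\rm G}$ is gauge independent to all orders, by the argument used for the SM in Ref. [5]. As in that reference, the tadpole counterterm has two parts. The first is $\delta t_{r,1}=-V_r(v^{\rm G})$. The second comes from an FJTS-type field shift by $v^\xi-v^{\rm G}$, which cancels the remaining explicit tadpoles and does not affect observables.

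To find $v^{\rm G}$ we expand about the PRTS vacuum. At the first order in which it does not vanish,

$$v^{\rm G}-v^\xi=\langle h\rangle .\tag{3.1}$$

With the integrals of Appendix A, Eq. (2.3) gives at one loop

$$(v^{\rm G}-v^\xi)_r=-\frac12\sum_a(t^at^av)_r\,J(\xi_aM_a^2).\tag{3.2}$$

For doublets this is a common rescaling of all vevs by $\sum_jJ(x_j)/(2v^2)$, which reproduces the one-loop results of Refs. [5,6]. Since $J(0)=0$, the vevs $v^{\rm G}$ and $v^{\rm L}$ agree at one loop in every model.

#### 3.1.2 Two-loop tadpoles

Since $v^{\rm G}$ is gauge independent, it suffices to calculate $\Delta v=v^{\rm G}-v^{\rm L}$ in the Landau gauge. At two loops only the quadratic, cubic, and quartic terms of $h$ can contribute.

The quartic terms give products of free propagators at coincident points. Each product contains $J(0)$ and vanishes. The cubic terms give the scalar sunset diagram, for which Eq. (2.4) yields

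$$S_{aij}\equiv\langle G_a\chi_i\chi_j\rangle=(m_i^2-m_j^2)\,t^a_{ij}\,I(0,m_i^2,m_j^2).\tag{3.3}$$

In particular, the $G^3$ terms drop out.

The quadratic terms require the one-loop scalar self-energy $\Pi_{aj}$, including the tadpole-induced part of the mass matrix. Transverse vectors do not mix with scalars. The Landau gauge preserves the global symmetry, so Goldstone's theorem gives $\Pi_{aj}(0)=0$. Therefore

$$F_{aj}\equiv-\langle G_a\chi_j\rangle=\int_p\frac{\Pi_{aj}(p^2)-\Pi_{aj}(0)}{p^2(p^2+m_j^2)},\tag{3.4}$$

and only momentum-dependent diagrams are needed.

Ghosts do not couple to scalars in this gauge. Put $q=p+\ell$ and $\lambda_{\rm K}=4(p\cdot\ell)^2-4p^2\ell^2$. Up to a constant, the self-energy is (cf. Ref. [14])

$$\begin{aligned}
\Pi_{aj}={}&-\tfrac12\lambda_{akl}\lambda_{jkl}B(p^2;m_k^2,m_l^2)
+\theta^A_{ka}\theta^A_{kj}\int_\ell\frac{\lambda_{\rm K}}{\ell^2(\ell^2+M_A^2)(q^2+m_k^2)}\\
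&-\tfrac12g_{ABa}g_{ABj}\int_\ell\frac{D-1+\lambda_{\rm K}/(4\ell^2q^2)}{(\ell^2+M_A^2)(q^2+M_B^2)}\\
&+\big[{\rm Re}(\mathsf y^a_{IJ}\mathsf y^{j*}_{IJ})\,p^2+C^{aj}_{IJ}\big]B(p^2;m_I^2,m_J^2),
\end{aligned}\tag{3.5}$$

where $C^{aj}_{IJ}={\rm Re}(\mathsf y^a_{IJ}\mathsf y^{j*}_{IJ})(m_I^2+m_J^2)+2\,{\rm Re}(\mathsf y^a_{IJ}\mathsf y^j_{IJ})m_Im_J$. Inserting this into Eq. (3.4) term by term gives

$$\begin{aligned}
F_{aj}={}&-\tfrac12\lambda_{akl}\lambda_{jkl}K(0,m_j^2;m_k^2,m_l^2)
+\theta^A_{ka}\theta^A_{kj}\,\Lambda\big(\overline{m_j^2},m_k^2,\overline{M_A^2}\big)\\
&-\tfrac12g_{ABa}g_{ABj}\Big[(D-1)K(0,m_j^2;M_A^2,M_B^2)+\tfrac14\Lambda\big(\overline{m_j^2},\overline{M_A^2},\overline{M_B^2}\big)\Big]\\
&+{\rm Re}(\mathsf y^a_{IJ}\mathsf y^{j*}_{IJ})\,I(m_j^2,m_I^2,m_J^2)+C^{aj}_{IJ}K(0,m_j^2;m_I^2,m_J^2).
\end{aligned}\tag{3.6}$$

There are no infrared divergences. The factor $\lambda_{\rm K}$ vanishes quadratically when any of the three momenta does. A function $K$ with two massless inner lines has a vanishing coefficient, by Eq. (2.4), by $g_{ABa}=0$ for two unbroken generators, or by $C^{aj}_{IJ}=0$ for two massless fermions.

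Equations (2.3) and (3.1) now give the general result

$$\boxed{\;\Delta v_r=t^a_{rs}F_{as}+\tfrac12t^a_{rb}F_{ab}+t^c_{rs'}t^a_{cs}S_{ass'}+\tfrac12\big[t^c_{rs}t^a_{cb}+(t^at^b)_{rs}\big]S_{abs}\;}\tag{3.7}$$

Through two loops, the first part of the GIVS tadpole counterterm is thus

$$\delta t_{r,1}=\delta t^{\rm L}_r-m_r^2\,\Delta v_r .\tag{3.8}$$

The Landau-gauge tadpoles $\delta t_r^{\rm L}$ are known for general theories [15], so Eqs. (3.7) and (3.8) determine the scheme completely at this order. Bare masses and mixing angles follow from $v^{\rm G}$. For example, the angle between two CP-even states shifts by $\Delta\alpha=\lambda_{{\rm hH}r}\Delta v_r/(M_{\rm H}^2-M_{\rm h}^2)$.

#### 3.1.3 A check and an application

In the Abelian Higgs model with squared Higgs and vector masses $y$ and $z$, Eq. (3.7) gives

$$2v^3\Delta v=(D-2)\,y\,I(0,0,y)-z\,\Lambda(\bar0,y,\bar z).\tag{3.9}$$

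This can be checked against the effective potential, since the non-linear representation is equivalent to the unitary gauge [16]. Let $x=V'/v$ be the squared Goldstone mass. The Landau-gauge potential contains the Goldstone sunsets

$$-\frac{(y-x)^2}{4v^2}I(x,x,y)+\frac{z}{2v^2}\Lambda(x,y,\bar z).$$

In the unitary gauge, the longitudinal vector parts give the same expression at $x=0$. Terms non-analytic in $x$ drop out at the minimum. The analytic part of the difference, unitary minus Landau, is

$$\frac{x}{2v^2}\big[z\Lambda(\bar0,y,\bar z)-(D-2)yI(0,0,y)\big]+O(x^2).$$

With ${\rm d}x/{\rm d}v=y/v$, this shifts the minimum by exactly the amount in Eq. (3.9).

In the SESM, the singlet field is already gauge invariant, so $\Delta v_1=0$. The purely scalar part of $\Delta v_2$ is

$$\frac{3(D-2)}{2v_2^3}\big[c_\alpha^2M_{\rm h}^2I(0,0,M_{\rm h}^2)+s_\alpha^2M_{\rm H}^2I(0,0,M_{\rm H}^2)\big].$$

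In the decoupling limit $M_{\rm H}\to\infty$ with $s_\alpha M_{\rm H}$ fixed [7], the other terms grow only logarithmically. With $L_{\rm H}=\ln(M_{\rm H}^2/\mu^2)$, Eq. (A.7) gives

$$\frac{\Delta v_2}{v_2}\bigg|_{\rm finite}=-\frac{3s_\alpha^2M_{\rm H}^4}{(16\pi^2)^2v_2^4}\Big(L_{\rm H}^2-2L_{\rm H}+2+\frac{\pi^2}{4}\Big)+O(\ln^2M_{\rm H}).\tag{3.10}$$

This grows like $M_{\rm H}^2$, although the two vevs agree at one loop.

### 3.2 Two-Higgs-Doublet Model

We now work in an arbitrary $R_\xi$ gauge and expand about its PRTS vacuum. The field $h_\sigma$ depends on the expansion point only through $\beta$, and $\beta\to\beta+\delta$ changes it by $-v\delta$ at lowest order. Its one-loop expectation value vanishes, which is the one-loop equality found in Ref. [6]. At two loops,

$$\Delta\beta\equiv\beta_0^{\rm GIVS}-\beta_0^{\rm PRTS}=\langle h_\sigma\rangle/v .\tag{3.11}$$

#### 3.2.1 Gauge fixing and mixing self-energy

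At this order one must specify how the gauge-fixing term is renormalized. In terms of bare fields we write the gauge-fixing functions as

$$\partial\cdot A^j+\xi_j\sqrt{z_j}\,(G_j+\omega\rho_j),$$

where $\omega$ is of one-loop order. Generalized gauges of this form were studied in Ref. [3]. Other one-loop changes of the gauge fixing do not induce $G$–$\rho$ mixing and do not enter Eq. (3.11).

Usually the gauge-fixing term is written in renormalized fields. With $\overline{\rm MS}$ renormalization of the doublets, the bare vev points along the angle $\beta+\delta\beta$ and the renormalized Goldstone field along $\beta-\delta\beta$, where $\delta\beta=-Y/(32\pi^2\epsilon)$. This gives $\omega=-2\delta\beta$. To cover other prescriptions we allow

$$\omega=\frac{Y}{16\pi^2\epsilon}+\omega_{\rm fin}.\tag{3.12}$$

We need the self-energy $\Pi_j\equiv\Pi_{G_j\rho_j}$ and suppress the index $j$ on $x,w,z$. Since $H_2$ has no vev, $\rho_j$ couples neither to two vectors nor to ghosts at lowest order. CP forbids cubic $\rho$ couplings. The following contributions remain.

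*Loops without Goldstone or vector bosons.* The $(\rho_j,n)$ and fermion loops give

$$\begin{aligned}
\Pi^{\rm rest}_j={}&-\sum_n\lambda_{G_j\rho_jn}\lambda_{\rho_j\rho_jn}B(p^2;w,y_n)\\
&+\frac{2}{v^2}\sum_fN_f\kappa_fm_f^2\,(p^2+m_f^2-m_{f_j}^2)\,B(p^2;m_f^2,m_{f_j}^2),
\end{aligned}\tag{3.13}$$

up to a constant. Here $f_3=f$, and $f_1=f_2$ is the isospin partner of $f$.

*Goldstone–Higgs loop.* By Eq. (2.7), this contributes $-[\![y(y-w)B(p^2;x,y)]\!]/v^2$.

*Vector–Higgs loop.* The transverse and longitudinal parts give

$$\frac1{v^2}\Big[\!\!\Big[\int_\ell\frac{1}{q^2+y}\Big\{\frac{z\lambda_{\rm K}}{\ell^2(\ell^2+z)}+(q^2-p^2)^2\Big(\frac1{\ell^2+x}-\frac1{\ell^2}\Big)\Big\}\Big]\!\!\Big].$$

The longitudinal part reduces by means of

$$\int_\ell\frac{(q^2-p^2)^2}{(q^2+y)(\ell^2+x)}=(p^2+y)^2B(p^2;x,y)-(p^2+x+y)J(x).$$

*Constant terms.* Gauge invariance of $V$ gives $V_{G_j\rho_j}=V_\sigma/v$. The tadpole condition then contributes the $\xi$-dependent term $-\frac12Z_6\sum_kJ(x_k)$. The Goldstone seagull diagram adds $\frac12Z_6[\sum_kJ(x_k)+2J(x)]$, so the sum is $[\![y]\!]J(x)/v^2$. The gauge-fixing term adds $\omega x$. The $\xi$-independent constant follows from $\Pi_j(0)=0$ in the Landau gauge, using $B(0;0,y)=-J(y)/y$.

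Adding all parts, we obtain

$$\begin{aligned}
v^2\Pi_j(p^2)={}&v^2\big[\Pi_j^{\rm rest}(p^2)-\Pi_j^{\rm rest}(0)+\omega x\big]+\big[\!\big[(p^4+2p^2y+yw)B(p^2;x,y)\big]\!\big]\\
&+\Big[\!\!\Big[z\int_\ell\frac{\lambda_{\rm K}}{\ell^2(\ell^2+z)(q^2+y)}-(p^2+y)^2B(p^2;0,y)-(y-w)J(y)\Big]\!\!\Big].
\end{aligned}\tag{3.14}$$

#### 3.2.2 Mixing-angle renormalization

The non-vanishing two-loop expectation values in Eq. (2.5) are, for each $j$,

$$\begin{aligned}
\langle G_j\rho_j\rangle&=-\int_p\frac{\Pi_j(p^2)}{(p^2+x)(p^2+w)},&
\langle\eta G_j\rho_j\rangle&=-\frac{[\![(y-w)I(x,w,y)]\!]}{v},\\
\langle\sigma G_j^2\rangle&=-\frac{[\![yI(x,x,y)]\!]}{v},&
\langle\eta\sigma G_j^2\rangle&=J(x)\,[\![J(y)]\!].
\end{aligned}\tag{3.15}$$

We integrate Eq. (3.14) against $1/[(p^2+x)(p^2+w)]$ by partial fractions. The argument of the first double bracket gives

$$J(x)J(y)+\frac{(x^2-2xy+yw)I(x,x,y)+w(y-w)I(x,w,y)}{w-x}.$$

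In the second double bracket, the integrals $I(x,0,y)$ and $I(w,0,y)$ cancel by Eq. (A.4), leaving

$$\frac{[(x+w)J(x)-2wJ(w)]J(y)-\Lambda(x,y,z)+\Lambda(w,y,z)}{w-x}.$$

The term $J(x)J(y)$ cancels against $\langle\eta\sigma G_j^2\rangle$. The complete result is

$$\boxed{\;\Delta\beta=\sum_{j=1}^3\big(\Delta_j^{\rm V}+\Delta_j^{\rm S}+\Delta_j^{\rm F}\big)\;}\tag{3.16}$$

with

$$\begin{aligned}
\Delta_j^{\rm V}={}&\frac{[\![\mathcal N(y)]\!]}{v^4(w-x)},\\
\mathcal N(y)={}&\big(\tfrac32xy-x^2-\tfrac12yw\big)I(x,x,y)+x(w-y)I(x,w,y)\\
&+\big[2wJ(w)-(w+x)J(x)\big]J(y)+\Lambda(x,y,z)-\Lambda(w,y,z),\\[4pt]
\Delta_j^{\rm S}={}&\frac1{v^3}\sum_nd_n(y_n-w)\,\lambda_{\rho_j\rho_jn}\,K(x,w;w,y_n),\\[4pt]
\Delta_j^{\rm F}={}&-\frac2{v^4}\sum_fN_f\kappa_fm_f^2\bigg[\frac{wI(w,m_f^2,m_{f_j}^2)-xI(x,m_f^2,m_{f_j}^2)}{w-x}\\
&\hspace{8em}+(m_f^2-m_{f_j}^2)K(x,w;m_f^2,m_{f_j}^2)\bigg]-\frac{\omega x}{v^2}B(0;x,w).
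\end{aligned}\tag{3.17}$$

The one-loop counterterms of the two schemes coincide. Minimal subtraction therefore gives

$$\beta^{\rm GIVS}_{\overline{\rm MS}}-\beta^{\rm PRTS}_{\overline{\rm MS}}=\Delta\beta\big|_{\rm finite},\qquad
\delta\beta^{\rm GIVS}_{\overline{\rm MS}}-\delta\beta^{\rm PRTS}_{\overline{\rm MS}}=\Delta\beta\big|_{\rm poles}.\tag{3.18}$$

No vector seagull or two-vector loop contributes, so the result also holds in dimensional reduction. For the CP- and R-parity-conserving MSSM, one only has to add the sparticle loops to $\Pi^{\rm rest}_j$, using the scalar and fermion terms of Eq. (3.5).

#### 3.2.3 Ultraviolet poles

Gauge independence of the GIVS provides a strong check: the $\xi$-dependent poles of $\Delta\beta$ must cancel those of the known PRTS counterterm.

Inserting Eq. (A.6) into $\Delta_j^{\rm V}$, with $A(x)=x[\ln(x/\mu^2)-1]$, gives

$$(16\pi^2)^2v^4\Delta_j^{\rm V}\big|_{\rm poles}=\Big[\!\!\Big[\frac{2wy-5y^2}{4\epsilon^2}+\frac{yA(w)+(\frac52y-2w)A(y)-\frac12wy-\frac14y^2-3yz}{\epsilon}\Big]\!\!\Big].\tag{3.19}$$

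All dependence on $x$ has cancelled. The $x$-dependent part of $K$ is UV finite, so $\Delta_j^{\rm S}$ has no $\xi$-dependent pole either. In $\Delta_j^{\rm F}$, the $x$-dependent terms with logarithmic residues cancel between the fermion loop and the term containing $\omega$. For $\omega_{\rm fin}=0$, what remains implies

$$\delta\beta^{\rm PRTS}(\xi)-\delta\beta^{\rm PRTS}(0)=\frac{Y\sum_jx_j}{2(16\pi^2)^2v^2}\Big(\frac1{\epsilon^2}-\frac1\epsilon\Big).\tag{3.20}$$

Both poles agree with diagram 1(d) in Table 1 of the second paper of Ref. [11]. The single pole contributes $-2Y\sum_jx_j/[(16\pi^2)^2v^2]$ to ${\rm d}\beta/{\rm d}\ln\mu$, in agreement with Eq. (14) of Ref. [10].

The gauge-independent poles do not cancel, and their residues contain logarithms of masses. The two-loop GIVS counterterm for $\beta$ is therefore not mass independent. The reason is that $h_\sigma$ is a non-polynomial composite operator, whose subdivergences are not removed by the counterterms of the Lagrangian.

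#### 3.2.4 Heavy Higgs bosons

Let $M_A\equiv M\to\infty$ at fixed $v$, $\beta$, dimensionless couplings, and gauge parameters. Appendix B shows that

$$\Delta\beta=\frac{3}{v^2}\Big(\frac32Z_6-Y\Big)I(0,0,M^2)+\dots,\tag{3.21}$$

where the omitted terms grow only logarithmically. With $L=\ln(M^2/\mu^2)$, this gives

$$\boxed{\;\beta^{\rm GIVS}_{\overline{\rm MS}}-\beta^{\rm PRTS}_{\overline{\rm MS}}=\frac{3M^2}{(16\pi^2)^2v^2}\Big(Y-\frac32Z_6\Big)\Big[\Big(L-\frac32\Big)^2+\frac{5+\pi^2}{4}\Big]+O(\ln^2M)\;}\tag{3.22}$$

The leading term is independent of $\xi_j$ and $\omega_{\rm fin}$, and the square bracket is positive for every $\mu$. Since $Y$ and $Z_6$ are independent parameters, **the conjecture of Ref. [6] fails at two loops in every $R_\xi$ gauge, including the Landau gauge.**

Equation (3.22) also holds in the MSSM at fixed sparticle parameters, with $Z_6=-\frac14(g_1^2+g_2^2)s_{2\beta}c_{2\beta}$. Sfermion loops contribute only through $K$, which grows logarithmically. Gaugino–higgsino loops renormalize both doublets equally and leave $Y$ unchanged.

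The power growth has a simple origin. Loop momenta of order $M$ give the operator $H_1^\dagger H_2$ an expectation value of order $M^2/(16\pi^2)^2$, and the GIVS absorbs it into $\beta$ after division by $v^2$.

For an estimate, keep only the top quark, so that $Y=3y_t^2s_\beta c_\beta$, and take $y_t=1$, $Z_6=0$, and $\mu=M$. The leading relative shift of $\tan\beta$ is then $2.2\times10^{-3}M^2/v^2$. This is about $3.6\%$ for $M=1$ TeV and about $30\%$ for $M=3$ TeV, although the one-loop shift is zero.

Another non-linear representation does not rescue the conjecture. Suppose $h_\sigma$ is replaced by a gauge-invariant function of the scalar fields, with the same linear term and with Taylor coefficients depending only on $v$ and $\beta$. Its CP-even quadratic part is a combination of $\eta^2$, $\eta\sigma$, $\sigma^2$, $\rho_3^2$, and $\rho_1^2+\rho_2^2$, formed from the non-linear fields. At one loop these terms give $J$ functions of the four Higgs masses, weighted by functions of $\alpha$. The masses and $\alpha$ are independent, so retaining the one-loop equality for all parameters forces the five coefficients to vanish. Cubic and higher terms contain no fermion loop at two loops. The term proportional to $Y$ in Eq. (3.22) thus survives in every such representation.

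#### 3.2.5 Subtracted scheme and conversion of tan β

The quantity $\Delta v$ in Eq. (3.7) is a fixed function of the bare parameters. Subtracting it from $v^{\rm G}$ therefore preserves gauge independence and leaves all one-loop GIVS results unchanged. The subtracted vev equals $v^{\rm L}$, so it has mass-independent counterterms and is free of the terms (3.10) and (3.22).

Using the Landau-gauge vev as a reference is a known idea [12,17], and Yamada [10] proposed a field shift that removes the gauge-dependent poles. What Eq. (3.16) adds is the finite two-loop conversion from any $R_\xi$ gauge, for arbitrary masses:

$$\beta^{\rm L}_{\overline{\rm MS}}=\beta^{\rm PRTS}_{\overline{\rm MS}}(\xi)+\big[\Delta\beta(\xi)-\Delta\beta(0)\big]_{\rm finite}.\tag{3.23}$$

Re-expressing a two-loop prediction through $\beta^{\rm L}_{\overline{\rm MS}}$ removes the gauge dependence caused by the definition of $\beta$. Other $\overline{\rm MS}$ inputs that depend on the vevs, such as $\alpha$, need their own conversion.

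The $M^2$ terms cancel in Eq. (3.23). Up to terms suppressed by $v^2/M^2$, Appendix B gives

$$\beta^{\rm L}_{\overline{\rm MS}}-\beta^{\rm PRTS}_{\overline{\rm MS}}=\frac{2\xi_WM_W^2+\xi_ZM_Z^2}{16\pi^2v^2}\bigg[\frac{Y}{16\pi^2}\Big(\frac{L^2}{2}-2L+\frac52+\frac{\pi^2}{6}\Big)+\omega_{\rm fin}(L-1)\bigg].\tag{3.24}$$

At fixed bare parameters, Eq. (3.12) implies ${\rm d}\omega_{\rm fin}/{\rm d}\ln\mu=2Y/(16\pi^2)$. The scale dependence of Eq. (3.24) then agrees with the one following from Eq. (3.20). In the example above, with $\xi_j=1$ and $\omega_{\rm fin}=0$, the relative shift of $\tan\beta$ is only about $2\times10^{-4}$.

## 4 Conclusions

We have extended the GIVS from three models at one loop to general renormalizable gauge theories at two loops. Its tadpole renormalization follows from the known Landau-gauge tadpoles and the closed expression (3.7).

For the THDM we have calculated the full two-loop difference between the GIVS and PRTS angles $\beta$. Its gauge-dependent poles reproduce the known two-loop counterterm of the PRTS. Its finite part disproves the conjectured equality of the two schemes in every $R_\xi$ gauge, in the MSSM as well as in the THDM. Relative to the PRTS, the GIVS acquires corrections of order $M^2/[(16\pi^2)^2v^2]$, so its one-loop stability does not extend to two loops when heavy particles are present.

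The aim behind the conjecture can still be met at two loops. Equation (3.23) converts the $R_\xi$-gauge value of $\tan\beta$ into a gauge-independent parameter that agrees with the GIVS at one loop and is free of this power growth. We have not calculated three-loop terms or the effect on individual observables.

## Appendix A Vacuum integrals

We use $\int_p=(\mu^2e^{\gamma_{\rm E}}/4\pi)^\epsilon\int{\rm d}^Dp/(2\pi)^D$ and $q=p+\ell$. The basic integrals are

$$J(x)=\int_p\frac1{p^2+x},\qquad B(p^2;y,z)=\int_\ell\frac1{(\ell^2+y)(q^2+z)},\qquad I(x,y,z)=\int_p\frac{B(p^2;y,z)}{p^2+x}.\tag{A.1}$$

The function $I$ is known in terms of dilogarithms [18]. Partial fractions give $B(0;y,z)=[J(y)-J(z)]/(z-y)$ and

$$\begin{aligned}
K(x,w;y,z)&\equiv\int_p\frac{B(p^2;y,z)-B(0;y,z)}{(p^2+x)(p^2+w)}\\
&=\frac{I(x,y,z)-I(w,y,z)}{w-x}-B(0;x,w)B(0;y,z).
\end{aligned}\tag{A.2}$$

The factor $\lambda_{\rm K}$ equals $\lambda(p^2,\ell^2,q^2)$, where $\lambda(x,y,z)=x^2+y^2+z^2-2xy-2xz-2yz$. We define the symmetric function

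$$\Lambda(x,y,z)=\int_p\int_\ell\frac{\lambda_{\rm K}}{(p^2+x)(\ell^2+y)(q^2+z)} .\tag{A.3}$$

Cancelling the numerator against the propagators gives

$$\begin{aligned}
\Lambda(x,y,z)={}&\lambda(x,y,z)I(x,y,z)+(y+z-x)J(y)J(z)\\
&+(x+z-y)J(x)J(z)+(x+y-z)J(x)J(y).
\end{aligned}\tag{A.4}$$

A barred argument denotes an additional massless propagator on that line, $f(\bar x)=[f(0)-f(x)]/x$. Coincident or vanishing arguments are understood as limits. The integration-by-parts relation for $I$ [18] gives the first of the following limits, and the other two then follow from Eq. (A.4):

$$\begin{aligned}
(y-z)^2K(0,0;y,z)&=(D-3)(y+z)I(0,y,z)+(D-2)J(y)J(z),\\
\Lambda(\bar0,y,z)&=(D-1)\big[(y+z)I(0,y,z)+J(y)J(z)\big],\\
\Lambda(\bar0,\bar0,z)&=(D-1)(D-4)I(0,0,z).
\end{aligned}\tag{A.5}$$

The UV poles are

$$16\pi^2J(x)=-\frac x\epsilon+A(x)+O(\epsilon),\qquad
(16\pi^2)^2I(x,y,z)\big|_{\rm poles}=\sum_{u=x,y,z}\Big[\frac{A(u)-u/2}{\epsilon}-\frac{u}{2\epsilon^2}\Big].\tag{A.6}$$

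For a single mass, with $L=\ln(M^2/\mu^2)$,

$$\begin{aligned}
16\pi^2J(M^2)&=-M^2\Big[\frac1\epsilon+1-L+\epsilon\Big(1-L+\frac{L^2}2+\frac{\pi^2}{12}\Big)+O(\epsilon^2)\Big],\\
(16\pi^2)^2I(0,0,M^2)&=-M^2\Big[\frac1{2\epsilon^2}+\frac{3/2-L}{\epsilon}+L^2-3L+\frac72+\frac{\pi^2}4+O(\epsilon)\Big].
\end{aligned}\tag{A.7}$$

## Appendix B Large-mass expansion

In the limit of Section 3.2.4, $w_j$ and $M_{\rm H}^2$ equal $M^2+O(v^2)$, and

$$s_{\beta-\alpha}c_{\beta-\alpha}=-Z_6v^2/M^2+O(v^4/M^4).$$

All orders in this appendix are understood up to logarithms. Write $I_0=I(0,0,M^2)$. Expanding in two light masses and using Eq. (A.5) gives

$$I(x,x',M^2)=I_0\Big[1-(D-3)\frac{x+x'}{M^2}\Big]-\frac{J(M^2)}{M^2}\big[J(x)+J(x')\big]+O(v^4/M^2).\tag{B.1}$$

When this is inserted into $\mathcal N$, the terms containing $J(x)J(M^2)$ cancel. Up to $x$-independent terms of order $M^4v^2$ and terms of order $M^2v^4$,

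$$\mathcal N(M_{\rm h}^2)=-M^2(M^2-x)I_0,\qquad \mathcal N(M_{\rm H}^2)=\tfrac12M^2(M^2-x)I_0 .\tag{B.2}$$

Hence $\Delta_j^{\rm V}=3Z_6I_0/(2v^2)+O(1)$, and its dependence on $x$ is of order $v^2/M^2$.

The functions $K$ in Eq. (3.17) are $O(1)$, and their dependence on $x$ is also of order $v^2/M^2$. Since $d_n(y_n-w)=O(v^2)$ for both states, $\Delta_j^{\rm S}=O(1)$.

Finally, $\Delta_j^{\rm F}=-YI_0/v^2+O(1)$, with

$$\Delta_j^{\rm F}(x)-\Delta_j^{\rm F}(0)=-\frac{x}{v^2M^2}\big[YI_0-\omega J(M^2)\big]+O(v^2/M^2).\tag{B.3}$$

Summing the leading terms over $j$ gives Eq. (3.21). Inserting Eqs. (3.12) and (A.7) into Eq. (B.3) gives Eq. (3.24).
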